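# A short proof of the Alexis–Aptekarev–Denisov theorem on Steklov's problem for $A_2$ weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexis, Aptekarev and Denisov proved that the polynomials $\phi_n$ orthonormal on the unit circle with respect to an $A_2$ weight $w$ are bounded in $L^p(w)$ for some $p>2$. They also showed that the critical exponent tends to $\infty$ as the $A_2$ characteristic tends to $1$, and to $2$ as it tends to $\infty$. We give short proofs of all three statements. The upper estimates come from one algebraic identity, which dominates $|\phi_n|^2w$ by an analytic function with values in a sector. The counterexample comes from an explicit formula and Baire's theorem.

## 1. Introduction

Integrals, the norms $\|\cdot\|_p$ and the lengths $|I|$ refer to normalized Lebesgue measure on the unit circle $\mathbb T$. A *weight* is an integrable, a.e. positive function $w$ on $\mathbb T$. Its orthonormal polynomials are $\phi_n=\phi_n(\cdot,w)=\kappa_nz^n+\cdots$, with $\kappa_n>0$. We write $\phi_n^*$ for the polynomial equal to $z^n\overline{\phi_n}$ on $\mathbb T$. The $A_2$ characteristic is
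$$[w]=\sup_I\ \langle w\rangle_I\langle w^{-1}\rangle_I,$$
where $\langle\cdot\rangle_I$ is the average over an arc $I$.

For $t\ge1$, let $p_{\rm cr}(t)$ be the supremum of those $p$ for which
$$\sup_n\int|\phi_n|^pw<\infty\qquad\text{whenever }[w]\le t .$$
Since $\phi_n(\cdot,cw)=c^{-1/2}\phi_n(\cdot,w)$, it makes no difference whether we require $\int w=1$. Our aim is to prove the main theorem of [AAD].

**Theorem 1 (Alexis–Aptekarev–Denisov).**

- (a) $p_{\rm cr}(t)>2$ for every $t\ge 1$.
- (b) $p_{\rm cr}(t)\to\infty$ as $t\to1$.
- (c) $p_{\rm cr}(t)\to2$ as $t\to\infty$.

### Previous work

Uniform $L^p$ bounds with $p>2$ were obtained earlier by Nazarov for $w,w^{-1}\in L^\infty$ (see [D, Theorem 2.1]), by Denisov and Rush for $w,w^{-1}\in\mathrm{BMO}$ [DR], and by Aptekarev and Denisov for characteristic close to $1$ [AD].

The only proof of Theorem 1 that I know is the original one. The version for Krein systems in [Al] follows the same method. That proof has three separate parts.

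- For (a), a difference of two weighted Fourier projections is subtracted from the identity, and the resulting operator is inverted on $L^p$. This is done by an induction that alternates the resolvent identity with Stein's interpolation theorem.
- For (b), weighted operators are shown to depend continuously on the weight, using commutator bounds and harmonic measure.
- For (c), Denisov's growth theorem [D, Theorem 3.2] is quoted. The construction in [D] rests on detailed estimates for Fejér and Jackson means of fractional powers of $1-z$, and on a localization principle. It gives $p_{\rm cr}(t)\le 2+O(t^{-1/6})$.

Using Fisher–Hartwig asymptotics, [AAD] also shows that $p_{\rm cr}(t)=O((t-1)^{-1/2})$ as $t\to1$.

### What is new

We use none of this machinery. Parts (a) and (b) both follow from the next theorem, whose proof is essentially the identity (5) below. Its hypothesis (1) is the classical Helson–Szegő condition, which every $A_2$ weight satisfies.

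**Theorem 2.** Let $w\in A_2$ and $0<\gamma<\pi/2$. Suppose that some $k$ in the Hardy space $H^1$ satisfies
$$|1-wk|\le\rho:=\sin\gamma\quad\text{a.e. on }\mathbb T. \tag{1}$$
Let $1<q<\pi/(2\gamma)$ and $C=\frac{2}{1-\rho}(\cos q\gamma)^{-1/q}$. Then for every $n\geq 0$,
$$\big\||\phi_n|^2w\big\|_q\le C,\qquad \int|\phi_n|^{q+1}w\le C^q\Big(\int w^{-1}\Big)^{(q-1)/2}. \tag{2}$$

Part (c) follows from a counterexample that we construct from scratch.

**Theorem 3.** Let $0<\gamma<\pi/2$ and $T>\Big(\dfrac{1+\sin\gamma}{1-\sin\gamma}\Big)^2$. There is a weight with $1\le w\le T$ and $\sup_n\|\phi_n\|_{\pi/\gamma}=\infty$.

The proofs also give
$$p_{\rm cr}(t)\asymp(t-1)^{-1/2}\quad(t\to1),\qquad p_{\rm cr}(t)\le2+O(t^{-1/4})\quad(t\to\infty). \tag{3}$$
Thus the upper bound of [AAD] near $t=1$ has the right order, and their exponent $1/6$ improves to $1/4$. For weights that depend on $n$, the exponent $1/4$ already appears in [D, Theorem 3.1].

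### Results quoted

We use two classical theorems, both of which are also used in [AAD].

**Hunt–Muckenhoupt–Wheeden** [HMW], for $L^2$ only. For each $t\ge1$ there is $M(t)\in(1,\infty)$ such that the Riesz projection $\Pi$ onto the nonnegative frequencies has norm at most $M(t)$ on $L^2(v)$ whenever $[v]\le t$.

**John–Nirenberg** [JN]. There is an absolute constant $c_0>0$ with the following property. If $\langle|f-\langle f\rangle_I|\rangle_I\le c_0$ for all arcs $I$, then $\langle e^{|f-\langle f\rangle_I|}\rangle_I\le2$ for all arcs $I$.

We also use textbook facts about Hardy spaces [G, Chapter II]: outer functions and Beurling's theorem, the factorization $H^1=H^2\cdot H^2$, and Smirnov's theorem that a function in $H^r$, $r>0$, with integrable boundary values lies in $H^1$.

## 2. Proof of Theorem 2

We begin with a classical observation (compare [G, Section III.2]).

**Lemma 4.** Let $G\in H^1$, $G\not\equiv0$, and $|\arg G|\le\gamma<\pi/2$ a.e. on $\mathbb T$. If $q>0$ and $q\gamma<\pi/2$, then $\|G\|_q\le(\cos q\gamma)^{-1/q}|G(0)|$.

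*Proof.* The function $G$ is the Poisson integral of its boundary values, so $\operatorname{Re}G>0$ and $|\arg G|\le\gamma$ in the disc. Hence $G^q$ is analytic and $\cos(q\gamma)|G|^q\le\operatorname{Re}G^q$. Average over $|z|=r$, let $r\to1$, and use Fatou's lemma. ∎

*Proof of Theorem 2.* By orthonormality, the Fourier coefficients of $w\phi_n$ with indices $0,\dots,n-1$ vanish, and the one with index $n$ equals $1/\kappa_n$. Define $A$ and $B$ by $z^nA=\Pi(w\phi_n)$ and $\bar B=w\phi_n-z^nA$.

Since $w\phi_n\in L^2(w^{-1})$ and $[w^{-1}]=[w]$, both $A$ and $B$ belong to $L^2(w^{-1})\subset L^1$. Therefore $A,B\in H^1$, and
$$w\phi_n=z^nA+\bar B,\qquad w\phi_n^*=\bar A+z^nB,\qquad A(0)=1/\kappa_n,\qquad B(0)=0. \tag{4}$$
The second formula is the conjugate of the first, multiplied by $z^n$.

Now put
$$F=\phi_n^*A+\phi_nB-2z^nkAB .$$
The product $kAB$ lies in $H^{1/3}$, and $|kAB|\le2|AB|/w\in L^1$ by (1). So $F\in H^1$ by Smirnov's theorem. Also $F(0)=\phi_n^*(0)A(0)=1$. Multiplying $F$ by $w$ and using (4), we get
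$$\boxed{\,wF=|A|^2+|B|^2+2z^nAB\,(1-wk)\,}\qquad\text{a.e. on }\mathbb T. \tag{5}$$

Let $S=|A|^2+|B|^2$. By (4), $S\ge\frac12w^2|\phi_n|^2>0$ a.e. By (5) and (1), $|wF-S|\le\rho S$. Hence
$$|\arg F|\le\gamma,\qquad |\phi_n|^2w\le\frac{2S}{w}\le\frac{2}{1-\rho}\,|F| .$$
Lemma 4 applied to $F$ gives the first inequality in (2).

Condition (1) also gives $|\arg k|\le\gamma$ and $(1-\rho)w^{-1}\le|k|\le2w^{-1}$. In particular $|k(0)|\le2\int w^{-1}$. Lemma 4 applied to $k$ therefore gives $\|w^{-1}\|_q\le C\int w^{-1}$. By Hölder's inequality,
$$\int|\phi_n|^{q+1}w=\int\big(|\phi_n|^2w\big)^{\frac{q+1}2}\big(w^{-1}\big)^{\frac{q-1}2}\le\big\||\phi_n|^2w\big\|_q^{\frac{q+1}2}\,\|w^{-1}\|_q^{\frac{q-1}2}.$$
The second inequality in (2) follows. ∎

## 3. Proof of Theorem 1 (a) and (b)

We need (1) with a constant that depends only on $t$. This is classical, and the first half of the proof below is the duality argument of Helson and Szegő [HS]. We include it to make the uniformity explicit.

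**Lemma 5.** For each $t>1$ there is $\rho(t)\in(0,1)$ such that every $w$ with $[w]\le t$ satisfies $|1-wk|\le\rho(t)$ a.e. for some $k\in H^1$. One can take $\rho(t)=O(\sqrt{t-1})$ as $t\to1$.

*Proof.* Write $w^{-1}=|\Psi|^2$ with $\Psi\in H^2$ outer. Let $f,g$ be analytic polynomials with $g(0)=0$. For every $\lambda\in\mathbb C$ we have $\Pi(f-\lambda\bar g)=f$, so
$$\|f\|_{L^2(w^{-1})}\le M(t)\,\|f-\lambda\bar g\|_{L^2(w^{-1})}.$$
Minimizing over $\lambda$ gives
$$\Big|\int(f\Psi)(g\Psi)\,\bar\Psi/\Psi\Big|\le\rho\,\|f\Psi\|_2\|g\Psi\|_2,\qquad\rho=\sqrt{1-M(t)^{-2}}<1 .$$
The functions $f\Psi$ are dense in $H^2$, and the functions $g\Psi$ are dense in $zH^2$. By factorization, the functional $G\mapsto\int G\,\bar\Psi/\Psi$ has norm at most $\rho$ on $zH^1$.

By the Hahn–Banach theorem, this functional is represented by some $s\in L^\infty$ with $\|s\|_\infty\le\rho$. Then $h=\bar\Psi/\Psi-s$ annihilates $zH^1$, so $h\in H^\infty$. The function $k=h\Psi^2\in H^1$ satisfies $|1-wk|=|s|\le\rho$. This proves the first claim.

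Now let $t$ be so close to $1$ that $N:=c_0/\sqrt{t-1}\ge1$, and put $u=\log w$. For every arc $I$,
$$t\ge\langle w\rangle_I\langle w^{-1}\rangle_I=\frac1{|I|^2}\iint_{I\times I}\cosh\big(u(x)-u(y)\big)\ge1+\big\langle|u-\langle u\rangle_I|^2\big\rangle_I .$$
So the John–Nirenberg inequality applies to $Nu$ and gives $[w^N]\le4$. By the first claim, there is $k_0\in H^1$ with $|1-w^Nk_0|\le\rho_0$, where $\rho_0<1$ is an absolute constant.

We have $\operatorname{Re}k_0>0$ a.e. on $\mathbb T$, hence in the disc. Thus the principal root $k=k_0^{1/N}$ belongs to $H^N\subset H^1$. Since $|\log(w^Nk_0)|\le-\log(1-\rho_0)$,
$$|1-wk|=\big|1-e^{N^{-1}\log(w^Nk_0)}\big|\le(1-\rho_0)^{-1/N}-1=O(\sqrt{t-1}).\qquad∎$$

Theorem 2 and Lemma 5 give
$$p_{\rm cr}(t)\ge1+\frac{\pi}{2\arcsin\rho(t)}\qquad(t>1).$$
The right side exceeds $2$. Near $t=1$ it is at least $c\,(t-1)^{-1/2}$ with an absolute $c>0$. Since $p_{\rm cr}$ is nonincreasing, the case $t=1$ is covered too. This proves (a), (b) and the lower bound in (3).

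The estimate is also uniform in the weight: if $\int w=1$, then $\int w^{-1}\le t$ in (2).

## 4. Proof of Theorem 3 and of Theorem 1 (c)

The idea of prescribing the polynomial and then reading off the weight comes from [ADT]. The use of power-type singularities for bounded weights comes from [D]. The symmetric choice below makes the weight explicit enough that no kernel estimates or localization principle are needed.

For $|\alpha|<\pi/2$ put
$$\ell_\pm(\alpha)=\frac{\cos\alpha}{(1\mp|\sin\alpha|)^2}=\frac{(1\pm|\sin\alpha|)^{1/2}}{(1\mp|\sin\alpha|)^{3/2}} .$$
Then $\ell_\pm(0)=1$. As $|\alpha|$ grows, $\ell_+$ increases and $\ell_-$ decreases.

**Lemma 6.** Let $P,Q$ be polynomials of degree at most $d$ with no zeros in the closed disc. Assume that $P(0)=Q(0)>0$ and that $\alpha:=\arg(P\bar Q)\in(-\pi/2,\pi/2)$ on $\mathbb T$. Then there are continuous weights $w_n$, $n>d$, such that
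$$\frac{\ell_-(\alpha)}{|PQ|}\le w_n\le\frac{\ell_+(\alpha)}{|PQ|} \tag{6}$$
and, for $1<p<\infty$,
$$\liminf_{n\to\infty}\|\phi_n(\cdot,w_n)\|_p\ge\tfrac12\|P\|_p. \tag{7}$$

*Proof.* On $\mathbb T$ define
$$R=PQ-iz^n\operatorname{Im}(P\bar Q),\qquad w_n=\frac{\operatorname{Re}(P\bar Q)}{|R|^2}.$$
Since $n>d$, the function $R$ is an analytic polynomial with $R(0)=P(0)^2$. On $\mathbb T$ we have $|R-PQ|=|PQ|\,|\sin\alpha|<|PQ|$. This gives (6). By Rouché's theorem, it also shows that $R$ has no zeros in the closed disc.

Put $a=(P+Q)/2$ and $b=(P-Q)/2$, and consider the polynomials given on $\mathbb T$ by
$$\phi=z^n\bar a+b,\qquad\phi^*=z^n\bar\phi=a+z^n\bar b .$$
We claim that $\phi=\phi_n(\cdot,w_n)$. Expanding gives
$$\operatorname{Re}(P\bar Q)=|a|^2-|b|^2,\qquad R=a\phi^*-b\phi,\qquad z^n\bar R=\bar a\phi-\bar b\phi^* .$$
Hence $(|a|^2-|b|^2)\phi=az^n\bar R+\bar bR$. Dividing by $|R|^2$, we get
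$$w_n\phi=z^n\,\frac aR+\overline{\Big(\frac bR\Big)} .$$
Since $b(0)=0$, the Fourier coefficients of $w_n\phi$ with indices $0,\dots,n-1$ vanish. The one with index $n$ is $a(0)/R(0)=1/P(0)$. As $\phi$ has degree $n$ and leading coefficient $P(0)>0$, it is orthogonal to lower degrees and $\int|\phi|^2w_n=1$. This proves the claim.

Finally, $|\phi|=|a+z^n\bar b|$, and $a+z^n\bar b\to a$ weakly in $L^p$ by the Riemann–Lebesgue lemma. So the lower limit in (7) is at least $\|a\|_p$. Moreover $|a|\ge|P|/2$, because $\operatorname{Re}(P\bar Q)>0$. ∎

*Proof of Theorem 3.* Let $p=\pi/\gamma$. The set $X=\{w:1\le w\le T\text{ a.e.}\}$ is complete in the $L^1$ metric. The coefficients of $\phi_n(\cdot,w)$ depend continuously on finitely many moments of $w$, so the sets
$$U_j=\{w\in X:\ \|\phi_n(\cdot,w)\|_p>j\text{ for some }n\},\qquad j=1,2,\dots,$$
are open in $X$. By Baire's theorem, it suffices to show that each $U_j$ is dense.

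The hypothesis says that $T>\ell_+(\gamma)/\ell_-(\gamma)$. So there is a constant $c$ with
$$1<c\,\ell_-(\gamma)<c<c\,\ell_+(\gamma)<T .$$
Smooth functions $v$ with $1<v<T$ that equal $c$ near $z=1$ are dense in $X$. Fix such a $v$, an index $j$, and $\varepsilon>0$. Choose a short arc $I=\{e^{i\theta}:|\theta|<\delta\}$ with $|I|<\varepsilon$ on which $v=c$.

*Step 1: choice of a phase.* Let a tilde denote the conjugate function. There is a smooth real function $\psi$, odd in $\theta$, such that
$$|\psi|\le\gamma\mathbf 1_I,\qquad\|e^{-\tilde\psi/2}\|_p>2j\sqrt T. \tag{8}$$
Indeed, the function $\psi_0=\gamma\,\mathbf 1_I\operatorname{sgn}\theta$ has conjugate
$$\tilde\psi_0(z)=\frac\gamma\pi\log\frac{|z-1|^2}{|z-e^{i\delta}|\,|z-e^{-i\delta}|}.$$
Thus $e^{-p\tilde\psi_0/2}\asymp1/|\theta|$ near $\theta=0$, which is not integrable. Approximate $\psi_0$ in $L^2$ by smooth odd functions bounded in modulus by $\gamma\mathbf 1_I$. Their conjugates converge in $L^2$, hence a.e. along a subsequence. Fatou's lemma now gives (8).

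*Step 2: choice of $P$ and $Q$.* Put
$$E=\exp\tfrac12\big(i\psi-\tilde\psi\big),\qquad\Psi=\exp\Big(-\tfrac12\big(\log v+i\,\widetilde{\log v}\big)\Big).$$
Both functions extend analytically to the disc, and are smooth and zero-free on its closure. Also $E(0)=1$ and $\Psi(0)>0$.

Let $P$ and $Q$ be the Taylor polynomials of order $d$ of $\Psi E$ and $\Psi/E$. They converge uniformly on the closed disc as $d\to\infty$. In particular,
$$P\bar Q\to e^{i\psi}/v\ \text{ uniformly on }\mathbb T,\qquad\|P\|_p\to\|\Psi E\|_p\ge T^{-1/2}\|E\|_p>2j .$$
So Lemma 6 applies for large $d$.

*Step 3: conclusion.* As $d\to\infty$, the two bounds in (6) converge uniformly to $v\,\ell_\pm(\psi)$. These limits are continuous, take values in $(1,T)$ by the choice of $c$, and equal $v$ outside $I$. We can therefore fix $d$ so large that $\|P\|_p>2j$ and, for all $n>d$,
$$w_n\in X,\qquad|w_n-v|<\varepsilon\ \text{ outside }I .$$
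Then $\|w_n-v\|_1\le(1+T)\varepsilon$. By (7), $w_n\in U_j$ for large $n$. Since $\varepsilon$ was arbitrary, $U_j$ is dense. ∎

*Proof of Theorem 1 (c).* Given $t>1$, define $T>1$ by $(T+1)^2/(4T)=t$. If $1\le w\le T$, then $w+T/w\le T+1$. Averaging over an arc and using the arithmetic–geometric mean inequality gives $[w]\le t$. For such weights we also have $\int|\phi_n|^pw\ge\|\phi_n\|_p^p$.

Theorem 3 therefore gives $p_{\rm cr}(t)\le\pi/\gamma$ whenever
$$\sin\gamma<\frac{\sqrt T-1}{\sqrt T+1}=\Big(\frac{\sqrt t-1}{\sqrt t+1}\Big)^{1/2}.$$
Consequently
$$p_{\rm cr}(t)\le\pi\Big/\arcsin\sqrt{\frac{\sqrt t-1}{\sqrt t+1}} .$$
The right side is $2+O(t^{-1/4})$ as $t\to\infty$, and $O((t-1)^{-1/2})$ as $t\to1$. Together with Section 3, this completes the proofs of Theorem 1 and of (3). ∎

## 5. Remarks

**Bounded weights.** If $1\le w\le T$ with $T>1$, then (1) holds with the constant $k=2/(T+1)$ and $\rho=(T-1)/(T+1)$. The first inequality in (2) shows that $\sup_n\|\phi_n\|_p<\infty$ for
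$$p<\pi\Big/\arcsin\frac{T-1}{T+1}.$$
For large $T$ this range extends to $2+cT^{-1/2}$. The range in Nazarov's theorem [D, Theorem 2.1] is $2+cT^{-1}$.

**Sharpness.** The range of $q$ in the first inequality of (2) cannot be enlarged. Take
$$w=\Big|\frac{1+z}{1-z}\Big|^{2\gamma/\pi},\qquad k=\cos\gamma\,\Big(\frac{1-z}{1+z}\Big)^{2\gamma/\pi}.$$
Then $|1-wk|=\sin\gamma$ a.e., but $|\phi_0|^2w\notin L^{\pi/(2\gamma)}$.

**Related work.** Up to normalization, $A$ and $B$ in (4) are the classical functions of the second kind (see [S, Section 3.2]). The new step is to combine them with $k$ into the function $F$. Helson–Szegő weights were studied in connection with orthogonal polynomials, for the purposes of scattering theory, in [GKPY]. A direct proof of the equivalence of the $A_2$ and Helson–Szegő conditions appears in the recent preprint [GPP]. We do not rely on either paper.
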